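\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\K{\mathcal{K}}
\def\E{\mathbb{E}}

\begin{document}

\title{The non-Abelian Constraint Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bond-algebraic dual of the $SU(2)$ principal chiral model found by Cobanera, Ortiz and Knill contains local constraints, and they left open whether a change of basis removes them. We answer this for every compact Lie group $G$: the dual can be written at all couplings as an unconstrained ensemble with positive local weights if and only if $G$ is Abelian. The obstruction survives blocking, ancillas, finite-depth circuits and auxiliary variables. It arises at strong coupling, from the internal multiplet of a domain wall. At weak coupling we construct an unconstrained dual for every finite group, solvable or not. We also show that no basis removes the constraints from the compass dual of the Xu-Moore model.
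\end{abstract}
\maketitle

{\it Introduction.}--- The Kramers-Wannier duality \cite{KW} exchanges strong and weak coupling. For an Abelian group the dual is an ordinary statistical model: its variables are free, and every configuration has a positive weight that is a product of local factors \cite{savit}. Some models on solvable groups can be reduced to this case \cite{DIZ}. For general groups, exact duals are known as sums over representations \cite{pfeiffer} and as categorical height models and chains \cite{AFM,LDOV}. These carry constraints, and their weights need not be positive.

Cobanera, Ortiz and Knill \cite{COK} constructed a bond-algebraic dual of the $SU(2)$ principal chiral model. In the group basis its partition function (PF) has a delta function on every other plaquette. They call a duality \emph{D-Abelian} if it introduces no such constraints. They noted that this property depends on the basis, and left open whether any basis makes their dual D-Abelian. They asked the same about the compass dual of the Xu-Moore model. Gattringer, G\"oschl and Marchis \cite{GGM} later found an unconstrained positive representation of the $SU(2)$ model. It resolves the fluxes of two $U(1)$ subgroups, so it is a different transformation and does not decide the question.

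We answer both questions, the first for all compact Lie groups. Our obstruction uses a feature of the dual chain described for finite groups by Chung {\it et al.} \cite{chung}: it has one vacuum for each irreducible representation, and its domain walls carry internal multiplets. We prove that such a wall cannot occur in an unconstrained ensemble.

The closest results of this kind are the intrinsic sign problems of topological phases in two space dimensions \cite{hastings,SGR}, and the symmetry-protected sign problem \cite{ellison}, which concerns symmetric circuits. Our chain is one dimensional, our circuits need not be symmetric, and the dual already has non-negative weights. What cannot be removed are its zeros. A separate no-go theorem for dual gauge Hamiltonians \cite{garofalo} concerns the locality of the electric term.

{\it Lattice models.}--- Let $G$ be a compact Lie group, possibly finite, and let $\pi$ be a faithful unitary representation. The principal chiral model has spins $u\in G$ on the square lattice. A horizontal edge has weight $w_0(u^{-1}u')$ and a vertical edge has weight $w_1(u^{-1}u')$, where
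\begin{equation}
w_\alpha\propto e^{\beta_\alpha{\rm Re}\,\chi_\pi},\qquad \int w_\alpha\,dg=1 .
\end{equation}
The dual variables are the links $U_i=u_i^{-1}u_{i+1}$. On a ring of $N$ links, the dual transfer matrices (TMs) act on $L^2(G^N)$ as
\begin{equation}\label{TM}
T_0=\prod_i w_0(U_i),\quad T_1=\prod_i t_i,\quad t_i=\int\! dg\,w_1(g)\Gamma_i(g).
\end{equation}
Here $\Gamma_i(g)$ replaces the arguments $(U_{i-1},U_i)$ of a wavefunction by $(U_{i-1}g,g^{-1}U_i)$. For $G=SU(2)$ these are the operators $T_0^D,T_1^D$ of Ref.~\cite{COK}.

Some locality must be required of the basis, since otherwise one can simply undo the duality. We define a \emph{local basis} as follows. Group the links into cells of any length $p$, and attach to each cell an ancilla in a fixed reference state. Apply a cell-periodic unitary circuit of finite depth. Then identify the space of each cell with $L^2(X)$, where $X$ is a locally compact, second countable space with a Radon measure. Discrete $X$ gives an ordinary basis, and ancillas allow overcomplete ones. These data may depend on the couplings, but not on $N$.

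Let ${\sf T}$ be $T_1T_0$ or $T_0^{1/2}T_1T_0^{1/2}$. Regard it as a circuit whose gates may be split into powers of themselves. Cut it cell-periodically into layers, and choose a local basis at each cut, the same at the first and last. We call the result \emph{unconstrained} if, for all large $N\in p\mathbb Z$, each layer has a kernel
\begin{equation}\label{local}
\int d\nu_N(z)\prod_n W\big(y_{[n,n+r]},x_{[n,n+r]},z_{[n,n+r]}\big),
\end{equation}
with $W$ continuous, strictly positive and independent of $N$. The optional auxiliary variables $z_n$ lie in a compact space, and $\nu_N$ is any positive measure. This makes precise the requirement of Ref.~\cite{COK} that the TMs be full, positive, and products of local weights. We do not ask $W$ to be bounded away from zero.

\begin{theorem}\label{main}
(i) If $G$ is Abelian, the dual has an unconstrained form for all $\beta_0,\beta_1>0$.

(ii) If $G$ is non-Abelian, there is $\beta_*=\beta_*(G,\pi)>0$ such that the dual has no unconstrained form for any $0<\beta_0,\beta_1<\beta_*$.

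(iii) If $G$ is finite, the dual has an unconstrained form for all sufficiently large $\beta_0,\beta_1$.
\end{theorem}

Thus the duality can be made D-Abelian at all couplings exactly when $G$ is Abelian. Part (iii) shows that the restriction on the couplings in (ii) cannot be dropped in general.

{\it Removing constraints.}--- Part (i) is the traditional duality. With $X=\hat G$, the kernel of $T_1T_0$ is $\prod_i\hat w_1(y_iy_{i-1}^{-1})\,\hat w_0(y_ix_i^{-1})$. Every Fourier coefficient is positive, because the characters in $\pi$ and their inverses generate $\hat G$.

For (iii), put $v_\alpha=(w_\alpha/w_\alpha(e))^{1/2}$ and $s=\max_\alpha\sum_{g\ne e}v_\alpha(g)$. Since $\pi$ is faithful, $s\to0$ as $\beta_0,\beta_1\to\infty$. Up to a constant, $T_0^{1/2}T_1T_0^{1/2}$ is a row of plaquette tensors
\begin{equation}
v_0(U)v_0(U')v_1(g)v_1(g')\,\delta(U',g^{-1}Ug'),
\end{equation}
contracted over the vertical links $g,g'$. The entry with all arguments equal to $e$ is $1$. Every other nonzero entry has at least two arguments different from $e$. For $s\le1$ these entries sum to at most $6s^2+4s^3+s^4\le11s^2$.

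Apply to all four legs a real orthogonal matrix that sends $|e\rangle$ to the uniform unit vector. It cancels on the vertical links and is a change of basis on the horizontal ones. Each new entry is at least $|G|^{-2}-11s^2$, which is positive when $s<1/(4|G|)$. This is Eq.~\eqref{local} with free variables $z_n\in G$. (Making tensors positive by a change of gauge is a familiar idea; see Ref.~\cite{chen}.)

The Xu-Moore question has a short answer. The TMs of its compass dual are
\begin{equation}
\prod_{\bf r}e^{h\sigma^z_{\bf r}\sigma^z_{{\bf r}+{\bf e}_2}}
\quad\text{and}\quad
\prod_{\bf r}e^{K_p\sigma^x_{\bf r}\sigma^x_{{\bf r}+{\bf e}_1}} .
\end{equation}
Both commute with the product of $\sigma^z$ along a line parallel to ${\bf e}_1$, and with the product of $\sigma^x$ along a line parallel to ${\bf e}_2$. These two products anticommute, as is well known \cite{doucot}. Every eigenvalue of the full TM therefore has even multiplicity. A strictly positive matrix has a simple leading eigenvalue, so no basis, local or not, makes this TM strictly positive.

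{\it The non-Abelian obstruction.}--- No such degeneracy of the leading eigenvalue is available for Eq.~\eqref{TM}. We look instead at a single domain wall, or kink. In an unconstrained ensemble, attaching phases to the weights cannot lower the energy of a kink. This is a form of the diamagnetic inequality \cite{simon}. We show that it forces complex conjugation to preserve all three components of the kink's spin, which contradicts their algebra.

If $T_1T_0$ is unconstrained, so is $(T_1T_0)^\dagger T_1T_0=T_0T_1^2T_0$. It is therefore enough to treat
\begin{equation}
T=T_0^{1/2}T_1T_0^{1/2},
\end{equation}
provided we also allow the weights $w_0^2$ and $w_1*w_1$. Since $G$ is non-Abelian, $\pi$ contains an irreducible representation $\rho$ of dimension $d\geq2$. For small couplings, both pairs of weights are positive, inversion-symmetric class functions. Moreover $w_1$ is positive definite, $\eta=\max_\alpha\|w_\alpha-1\|_\infty$ is small, and
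\begin{equation}\label{a}
a=\frac1d\int w_1\chi_\rho\,dg\ \ge\ \kappa\,\|w_1-1\|_\infty>0
\end{equation}
with a fixed $\kappa>0$. We use nothing else, and we normalize $T$ to have norm one on the ring.

Local operators are always bounded. A \emph{modification} $M$ of $T$ is obtained by inserting local operators at its cuts, or is a linear combination of such operators. Gates far from the insertions commute with them. So, up to the normalization of $T$,
\begin{equation}\label{mod}
M=T_0^{1/2}\,B\,\Big(\prod_{|i|\ge\ell}t_i\Big)T_0^{1/2},
\end{equation}
where $B$ acts on a window of links $\Lambda=\{-\ell,\dots,\ell-1\}$.

We treat ancillas as part of the chain, and let $T$ include the projector onto their reference state. The vacua and kink states below have their ancillas in that state. Their matrix elements then involve only the compressions of the inserted operators to the links.

The next three lemmas are proved in the Supplemental Material. The first two hold for small $\eta$ and do not involve a basis.

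\begin{lemma}[vacua]\label{vac}
There is a positive function $\Omega_N$ such that the vectors
$\psi_c=\bar\chi_c(U_0\cdots U_{N-1})\Omega_N$, one for each irreducible representation $c$, are orthonormal and span a spectral subspace of $T$. Its projector $P$ obeys $\limsup_N\|T^t-P\|\le e^{-t}$. For every modification or local operator $M$ there are numbers $\omega_c(M)$ with
\[
\Big\|PMP-\sum_c\omega_c(M)|\psi_c\rangle\langle\psi_c|\Big\|\to0 .
\]
If two modifications are inserted jointly, $\omega_c$ tends to the product of their values as their distance grows.
\end{lemma}

We write $c=0$ for the trivial representation. On the infinite chain, the states with vacuum $0$ on the far left and vacuum $\rho$ on the far right form a Hilbert space $\K$. It consists of the $\mathbb C^d$-valued functions of a row of original spins with $\psi(gu)=\rho(g)\psi(u)$. Both $T$ and the local operators act on $\K$, and each modification defines a form $M(\psi,\varphi)$. Let $m$ be the norm of $T$ on $\K$, and let $\rho_\alpha$ be the $\alpha$th column of $\rho$.

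\begin{lemma}[kinks]\label{kink}
The top of the spectrum of $T$ on $\K$ is an isolated band, with projector $E$, and $m>0$. The band has an orthonormal basis of translates $e_{j\alpha}$, with $j\in\mathbb Z$ and $1\le\alpha\le d$, which tend uniformly to $\rho_\alpha(u_j)$ as $\eta\to0$. Write $M_{jj'}$ for the $d\times d$ matrix $M(e_{j\alpha},e_{j'\alpha'})$. Then $T_{jj'}=\tau_{j-j'}\mathbf 1$ with $\tau$ decaying exponentially, and
\begin{equation}\label{decay}
\|M_{jj'}-\omega_{c(j)}(M)T_{jj'}\|\le C_\Lambda\|B\|e^{-\gamma(|j|+|j'|)}.
\end{equation}
Here $c(j)=0$ for $j\ge0$, and $c(j)=\rho$ otherwise. The same bound holds for a local operator $A$, with $\delta_{jj'}\mathbf 1$ and $\|A\|$ in place of $T_{jj'}$ and $\|B\|$. The constants $C_\Lambda$ and $\gamma>0$ are uniform in $\eta$. Both $\omega_c(M)$ and $M_{jj'}$ are continuous under bounded strong convergence of $B$.
\end{lemma}

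Now suppose that $T$ is unconstrained. Call an operator \emph{real} if it commutes with complex conjugation in the basis of the first cut. The kernel of $T$ is an integral of a product of factors $W$. Write $T[F]$ for the operator obtained by multiplying this integrand by a function $F$.

At the first cut, insert a local operator whose kernel is real, bounded and compactly supported. At every cut, also confine the variables of a slightly larger window to a compact set. This changes finitely many factors $W$, and their ratios are bounded on compact sets. The result is therefore $T[F]$, with $F$ real, bounded and local. Joint insertions at distant places multiply the functions $F$. We call these modifications, and their real linear combinations with $T$, \emph{tame}. For any real local $A$, the modification $TA$ is a limit of tame ones on a fixed window, in the strong sense of Lemma~\ref{kink}.

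\begin{lemma}[positivity]\label{pos}
Suppose that $\eta$ is small and $T$ is unconstrained.

(a) Each $\omega_c$ is real on real operators, and some tame modification has $\omega_0\ne\omega_\rho$.

(b) If $|M|\le\theta T$ entrywise for all large $N$, then $|M(\psi,\psi)|\le\theta m\|\psi\|^2$ for all finite combinations $\psi$ of the $e_{j\alpha}$.

(c) After tensoring $\K$ with a spectator space, there is an antiunitary involution $J$ that commutes with $T$ and with every real local operator.
\end{lemma}

{\it Step 1: real operators have real expectations at the top of the band.} Let $b_j\in\mathbb C^d$ satisfy $b_{j+p}=e^{iq}b_j$ and $\sum_{j'}\tau_{j-j'}b_{j'}=mb_j$. When $\omega_0(M)=\omega_\rho(M)=0$, Eq.~\eqref{decay} lets us define
\begin{equation}
\Delta(M)=\sum_{j,j'}b_j^\dagger M_{jj'}b_{j'} .
\end{equation}
We claim that $\Delta(A)$ is real for every real local $A$ with $\omega_0(A)=\omega_\rho(A)=0$.

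Approximate $TA$ by tame modifications. By Lemma~\ref{pos}(a), we can cancel their two vacuum values by subtracting vanishingly small real multiples of $T$ and of one fixed tame modification. Dominated convergence gives $\Delta\to\Delta(TA)=m\Delta(A)$. It therefore suffices to prove the claim for a tame $O=T[F]$ with $|F|\le L$ and $\omega_0(O)=\omega_\rho(O)=0$.

Choose $n$ distant points $l\in p\mathbb Z$, let $F_l$ be the translates of $F$, and set
\begin{equation}
M_\epsilon=T\Big[\prod_l(1+i\epsilon F_l)\Big],\quad |M_\epsilon|\le(1+\epsilon^2L^2)^{n/2}\,T .
\end{equation}
Take a smooth real $\zeta$ of compact support with $\zeta(0)=1$. Form the wave packet $\psi_D=D^{-1/2}\sum_{j,\alpha}\zeta(j/D)b_{j\alpha}e_{j\alpha}$. The eigenvalue equation for $b$ gives
\begin{multline}
m\|\psi_D\|^2-\langle\psi_D,T\psi_D\rangle\\
=\frac1{2D}\sum_{j,j'}\big[\zeta(\tfrac jD)-\zeta(\tfrac{j'}D)\big]^2\tau_{j-j'}b_j^\dagger b_{j'}\le\frac C{D^2}.
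\end{multline}
By Eq.~\eqref{decay}, as $D\to\infty$,
\begin{align}
T[F_l](\psi_D,\psi_D)&=\big(\Delta(O)+o(1)\big)/D,\\
\big|T[F_lF_{l'}](\psi_D,\psi_D)\big|&\le C\delta+o(1)\qquad(l\ne l').
\end{align}
Here $\delta$ is the largest of the numbers $|\omega_c(T[F_lF_{l'}])|$ for $c=0,\rho$. The constant $C$ does not depend on $n$ or on the points. Higher products of the $F_l$ have bounded expectations.

Apply Lemma~\ref{pos}(b) to $M_\epsilon$ with $\epsilon=s/(nD)$, where $s$ is real. Take the real part, multiply by $D^2$, and let $D\to\infty$. This gives
\begin{equation}
-s\,{\rm Im}\,\Delta(O)\le C\big(1+s^2\delta+s^2L^2/n\big).
\end{equation}
Moving the points apart sends $\delta\to0$, by Lemma~\ref{vac}. Then let $n\to\infty$. We obtain $-s\,{\rm Im}\,\Delta(O)\le C$ for every real $s$, so $\Delta(O)$ is real.

{\it Step 2: the kink's spin contradicts this.} Place the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ in a corner of the $d\times d$ matrices. Define Hermitian local operators
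\begin{equation}
A^n=d\int dg\ {\rm tr}\big(\sigma_n\rho(g)^\dagger\big)\,\Gamma_0(g).
\end{equation}
The vacua are invariant under simultaneous conjugation of all links, and $\sigma_n$ is traceless. Hence $\omega_c(A^n)=0$. By Eq.~\eqref{decay}, the sum over translates $S^n=\sum_{l\in\mathbb Z}EA^n_lE$ converges weakly to a bounded Hermitian operator. It is translation invariant, so it commutes with $T$, which is a scalar at each momentum of the band.

The operator $\Gamma_0(g)$ multiplies $u_0$ on the right by $g$. Schur orthogonality then gives $A^n_{jj'}\to\delta_{j0}\delta_{j'0}\sigma_n$ as $\eta\to0$. Since Eq.~\eqref{decay} is uniform in $\eta$, the matrix of $S^n$ at each momentum tends uniformly to $\sigma_n$. Let $E_\delta\neq0$ be the spectral projector of $T$ for $[m-\delta,m]$. For $\eta$ below a threshold that does not depend on the basis, and for all small $\delta$,
\begin{equation}\label{spin}
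\|S^1S^2-iS^3\|<\tfrac12,\qquad \|E_\delta(S^1S^2+iS^3)\|>\tfrac32 .
\end{equation}

Write $\sum_{l=0}^{p-1}A^n_l=A'+iA''$ with $A',A''$ real. By Lemma~\ref{pos}(a), both have zero vacuum values. Let $S'=\sum_{l\in p\mathbb Z}EA'_lE$, and define $S''$ likewise. Then $S^n=S'+iS''$ and $JS^nJ=S'-iS''$. As $S^n$ is Hermitian,
\begin{equation}\label{diff}
JS^nJ-S^n=(S'-S'^\dagger)-i(S''-S''^\dagger).
\end{equation}
The operator $S'$ has period $p$. At reduced momentum $q$ it is a $pd\times pd$ matrix, continuous in $q$, whose quadratic form on $b$ is $\Delta(A')$. By Step 1, its anti-Hermitian part vanishes on the eigenspace of $T$ with eigenvalue $m$, at every $q$. Compactness in $q$ gives $\|E_\delta(S'-S'^\dagger)E_\delta\|\to0$ as $\delta\to0$. The same holds for $S''$.

The left side of Eq.~\eqref{diff} commutes with $E_\delta$, so $\|E_\delta(JS^nJ-S^n)\|\to0$. Since $J$ is antiunitary and commutes with $E_\delta$,
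\begin{align}
\|E_\delta(S^1S^2+iS^3)\|&=\|E_\delta J(S^1S^2-iS^3)J\|+o(1)\nonumber\\
&\le\tfrac12+o(1).
\end{align}
This contradicts Eq.~\eqref{spin} and proves Theorem~\ref{main}(ii).

The theorem concerns the duality of Ref.~\cite{COK}, which dualizes the whole group. It does not exclude transformations based on a subgroup, such as that of Ref.~\cite{GGM}. Part (ii) covers strong coupling, where the original model is disordered and the dual is ordered. For non-Abelian groups of positive dimension, we have not decided whether an unconstrained form exists at some large $\beta$.

\section{Supplemental Material}

We prove Lemmas~\ref{vac}--\ref{pos}. Constants $C$ may depend on $G$, $\kappa$ and the window, but not on $N$ or on small $\eta$.

\section{The Strong-Coupling Expansion}

Write each edge weight of the original model as $1+f_e$, with $|f_e|\le\eta$. Freeze one row at $u$, and let $Z(u)$ be the PF of the rows above it. Expanding in the $f_e$ gives a gas of polymers, which are sets of edges connected through unfrozen sites.

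We use the Koteck\'y-Preiss theorem \cite{KP} in the following form. For small $\eta$, the logarithm of the PF is an absolutely convergent sum over clusters of polymers. The clusters through a given site that have $n$ edges, counted with multiplicity, have total absolute value at most $(C\eta)^n$. This remains true if each $f_e$ is replaced by its bound.

A cluster is invariant under left multiplication of $u$. It therefore depends only on the links of an interval $I$, whose length is at most its number of edges. Collecting terms,
\begin{equation}\label{phi}
T_0^{1/2}Z(u)\propto\exp\sum_I\phi_I(U),\quad\|\phi_I\|_\infty\le C\eta\,e^{-2|I|}.
\end{equation}

On the ring, introduce a twist $h\in G$ by $u_N=hu_0$. The map $(u_0,\dots,u_{N-1},h)\mapsto(u_0,U)$ preserves Haar measure. It identifies $L^2(G^N)$ with the functions invariant under $(u,h)\mapsto(gu,ghg^{-1})$. At fixed $h$, the operator $T$ is the TM $T_h$ of the twisted original model. Let $\lambda_h$ be its leading eigenvalue and $\Omega_h$ its normalized positive eigenvector. Put $\Omega_N(U)=\Omega_h(u)$.

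Clusters with fewer than $N/2$ edges do not wind around the ring. They contribute as in the plane, whatever $h$ is. The others contribute $O(Ne^{-N})$ per row. The logarithms of $\lambda_h$ and of the normalization of $\Omega_h$ are also sums over clusters attached to one row. Hence, uniformly in $h$ and $U$,
\begin{equation}\label{Om}
\lambda_h\to1,\qquad\Omega_N=c_N\exp\Big(\sum_{|I|\le N/2}\phi_I+o(1)\Big),
\end{equation}
where $c_N$ is a constant.

The same expansion shows that two rows at distance $t$ have a joint density equal to the product of their marginals times $\exp O(Ne^{-t})$. The rest of the spectrum of $T_h$ is therefore at most $\lambda_h/e$. The invariant top vectors are $f(h)\Omega_h$, with $f$ a class function. This proves the statements of Lemma~\ref{vac} about $\psi_c$ and $P$.

We also need Gibbs measures on one or two rows of spins, with the potentials of Eq.~\eqref{phi} and the edge weights. For small $\eta$ they satisfy Dobrushin's condition with exponential weights. By the Dobrushin estimates \cite{gross,follmer}, their infinite-volume limits are unique, and boundary effects decay like $e^{-r}$ with the distance $r$. Bounded functions of sets of columns separated by one or two gaps of width $r$ satisfy
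\begin{equation}\label{mix}
|{\rm Cov}(f,f')|\le Ce^{-r}\|f\|_\infty\|f'\|_\infty .
\end{equation}

\section{Vacua and Kink Sectors}

\subsection{A Formula for Modifications}

Take $M$ as in Eq.~\eqref{mod}. Describe the links outside $\Lambda$ by spins $u_\ell,\dots,u_{N-\ell}$, and write $u_{-i}$ for $u_{N-i}$. Put $v_i=u_ig_i$, where $g_i$ is the integration variable in $t_i$. Define
\[
\Phi_0=\sum_{I\cap\Lambda\ne\emptyset}\phi_I,\qquad \Phi=\Phi_0+\tfrac12\sum_{i\in\Lambda}\log w_0(U_i).
\]
Substituting Eq.~\eqref{Om} gives
\begin{multline}\label{ladder}
\langle\Omega_Nf,M\,\Omega_Nf'\rangle\\
=z_N\,\E_N\big\langle(e^\Phi f)|_u,\ B\,\Gamma\,(e^\Phi f')|_v\big\rangle_\Lambda+o(1).
\end{multline}
The inner product on the right is that of $L^2(G^\Lambda)$. The unitary $\Gamma$ translates the two end links of $\Lambda$ by $g_{\pm\ell}$. The expectation $\E_N$ is the Gibbs measure of the ladder with legs $u,v$, which carries all the remaining factors.

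The function $\Phi$ is bounded, and it is within $Ce^{-r}$ of a function of the window and the $r$ nearest columns at each end. As $N\to\infty$, the two ends of the ladder become independent half-ladders, each invariant under left multiplication. Call their joint law $\E$. Far from its end, each half-ladder agrees with two adjacent rows of the planar model.

Taking $M=T$ and $f=f'=1$ shows that $z_N$ has a limit $z$, bounded above and below. For a local operator in place of $M$, the same formula holds with a single leg.

\subsection{Proof of Lemma \ref{vac}}

Let $f,f'$ be class functions of $U_0\cdots U_{N-1}$. Integration over $G^\Lambda$ makes this product Haar distributed. The integrand of Eq.~\eqref{ladder} is thus at most $C\|B\|\,\|f\|_2\|f'\|_2$. All errors are then $o(1)\|f\|_2\|f'\|_2$, which gives convergence in operator norm.

Let $U_\Lambda$ be the ordered product of the links in $\Lambda$, and put
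\begin{equation}
k=u_\ell U_\Lambda^{-1}u_{-\ell}^{-1},\qquad k'=v_\ell U_\Lambda^{-1}v_{-\ell}^{-1}.
\end{equation}
In the limit we may rotate one half-ladder by a Haar distributed $g$. Then $\bar\chi_c(U_0\cdots U_{N-1})$ becomes $\chi_c(g^{-1}k)$. Integration over $g$ removes the terms with $c\ne c'$ and leaves
\begin{equation}\label{omega}
\omega_c(M)=\frac z{\dim c}\sum_{\alpha,\beta}\E\big\langle e^\Phi c(k)_{\alpha\beta},\ B\Gamma e^\Phi c(k')_{\alpha\beta}\big\rangle_\Lambda .
\end{equation}

Two distant windows leave two ladders, with four asymptotically independent ends and two independent rotations. Schur orthogonality gives the product of two expressions of the form \eqref{omega}. The normalization is fixed by the case in which both insertions are trivial. This completes the proof.

\subsection{Kinks on the Line and on the Ring}

Let $\mu$ be the law of one row of the planar model. Then $\K\subset L^2(\mu;\mathbb C^d)$, and $(T\psi)(u)$ is the conditional expectation of $\psi$ on the next row. This operator is positive semidefinite because $w_1$ is positive definite.

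A local operator $A$ on $\Lambda$ acts on $\K$ as $e^{-\Phi_0}Ae^{\Phi_0}$. It acts on the links of $\Lambda$, with the spins to the right and the links to the left held fixed. The conditional density of these links is proportional to $e^{2\Phi_0}$. We therefore obtain a $*$-representation, strongly continuous on bounded sets. Let $\K'$ be the mirror construction, with $\bar\rho$ and with the left spins held fixed. On $\K'$, too, $T$ has norm $m$.

For bounded $\psi,\varphi\in\K$, define
\begin{equation}\label{form}
M(\psi,\varphi)=z\sum_\alpha\E\big\langle(e^\Phi\psi_\alpha)|_u,\ B\Gamma(e^\Phi\varphi_\alpha)|_v\big\rangle_\Lambda .
\end{equation}
Here $\psi$ is evaluated on the row that agrees with the right half-ladder. The left spins of this row are those of the left half-ladder multiplied by $k$, or by $k'$ for $\varphi$. The continuity in $B$ claimed in Lemma~\ref{kink} follows from Eqs.~\eqref{omega} and \eqref{form} by dominated convergence.

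Let $\psi\in\K$ and $\psi'\in\K'$ be bounded and depend on finitely many spins. Place them near $0$ and near $N/2$, and put
\begin{equation}
[\psi,\psi']=\sqrt d\ \Omega_N\sum_\alpha\psi_\alpha\psi'_\alpha .
\end{equation}
The spins are reconstructed from the links along the arc from $0$ to $N/2$, extended as needed. This is a function of the links alone.

Put the twist at $3N/4$. Decay of correlations and Schur's lemma give
\begin{equation}\label{ring}
\big\langle[\psi,\psi'],T^t[\varphi,\varphi']\big\rangle\to\langle\psi,T^t\varphi\rangle\langle\psi',T^t\varphi'\rangle .
\end{equation}
In the same way, Eq.~\eqref{ladder} gives
\begin{equation}\label{ringM}
\big\langle[\psi,\psi'],M[\varphi,\varphi']\big\rangle\to M(\psi,\varphi)\langle\psi',T\varphi'\rangle .
\end{equation}
For $t=0$, Eq.~\eqref{ring} says that the bracket is asymptotically isometric. A sequence of ring vectors \emph{represents} a vector of $\K\otimes\K'$ if, to any prescribed accuracy, the two are approximated by the same finite sum of brackets as $N\to\infty$. Equation~\eqref{ring} extends to such sequences. By Eq.~\eqref{Om}, local operators near $0$ and near $N/2$ act on the corresponding factors.

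\section{The Kink Band}

\subsection{Isolation of the Band}

We use the invariant-subspace method of Minlos and Sinai \cite{MS}. Decompose a function in $\K$ as $f=\sum_If_I$. Here $I$ runs over finite sets of sites, and $f_I$ depends on the spins in $I$ and has zero Haar mean in each of them. Each $f_I$ is equivariant, so $f_\emptyset=0$. Let $\mathcal B$ be the Banach space of such sums, with continuous components and norm
\begin{equation}
\|f\|_{\mathcal B}=\sum_I\|f_I\|_\infty\exp\big(\max_{i\in I}|i|\big).
\end{equation}
It is dense in $\K$. Let $\Pi$ be the projection onto the components with $|I|=1$. Its range is the closed span of the $\rho_\alpha(u_j)$. We claim that
\begin{equation}\label{band}
\|T-a\Pi\|_{\mathcal B}\le C\eta a .
\end{equation}

Expand $Tf_I$ as a sum over edge sets $Y$, each of whose components meets $I$. The term of $Y$ is $\int f_I\prod_{e\in Y}f_e$, times the exponential of minus the clusters that meet $Y$. It vanishes unless $Y$ touches every site of $I$. Thus $|I|\le2|Y|$, and there are at most $C^{|Y|}$ contributing sets of each size.

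Expand the exponential as well. A term with $n$ edges in all depends on at most $n$ frozen spins, all within distance $n$ of $I$. Decomposing it into components and including the weight of the norm costs at most $(3e)^n$. The terms with $n$ edges therefore have total norm at most $(C\eta)^n\|f_I\|_{\mathcal B}$, uniformly in $I$.

A term that does not touch the frozen row is constant and equivariant, hence zero. Every other term contains a vertical edge. So one factor $\eta$ may be replaced by $\|w_1-1\|_\infty\le a/\kappa$. The only nonzero term with $n=1$ has $I=\{i\}$ and a single vertical edge joining $i$ to the frozen row. It equals $af_I$. Summing over $n\ge2$ proves Eq.~\eqref{band}.

For small $\eta$, the spectrum of $T$ on $\mathcal B$ thus lies within $a/4$ of $\{0,a\}$. The Riesz projector $E$ for the part near $a$ equals $\Pi+O(\eta)$, and it maps the range of $\Pi$ isomorphically onto its own range.

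The norm of $\mathcal B$ dominates that of $\K$, and $T$ is self-adjoint on $\K$. By the spectral radius formula, vectors of $E\mathcal B$ have spectral measure in $[3a/4,5a/4]$. Vectors of $(1-E)\mathcal B$ have spectral measure in $[0,a/4]$. So $E$ extends to the spectral projector of an isolated top band, and $m\ge3a/4$.

The vectors $E\rho_\alpha(u_j)$ span this band and are translates of one another. Each is within $2e^{-r}$ of an equivariant function of the spins at distance at most $r$ from $j$. Global right multiplication commutes with $T$ and acts irreducibly on the index $\alpha$. Hence both the matrix of $T$ and the Gram matrix are scalar in $\alpha$. The former decays exponentially because $T$ is bounded on $\mathcal B$. The latter decays exponentially by Eq.~\eqref{mix}, since the vectors have zero mean.

As $\eta\to0$, the Fourier transform of the Gram matrix tends to $1$ in a fixed complex strip. Multiplying by its inverse square root gives the orthonormal vectors $e_{j\alpha}$. They are exponentially localized in the supremum norm, uniformly in $\eta$, and they tend to $\rho_\alpha(u_j)$.

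\subsection{Proof of Eq.~(\ref{decay})}

Let $r=\max(|j|,|j'|)$, which we may take large compared with $\ell$. In Eq.~\eqref{form}, truncate $e_{j\alpha}$, $e_{j'\alpha'}$ and $\Phi$ to range $r/8$. The error is exponentially small in $r$. Call the truncated vectors $\psi$ and $\varphi$. There are three cases.

If $|j-j'|>r/2$, one of the two vectors is far from both the other and the window. Its components have zero mean. By Eq.~\eqref{mix}, both terms on the left of Eq.~\eqref{decay} are exponentially small.

If $|j-j'|\le r/2$ and both vectors lie to the right, they do not depend on the links in $\Lambda$. They factor out of the inner product and decorrelate from the window. What remains is $\omega_0(M)\langle\psi,T\varphi\rangle$.

If $|j-j'|\le r/2$ and both lie to the left, they equal $\rho(k)\psi(u)$ and $\rho(k')\varphi(v)$. Now $\psi(u)$ and $\varphi(v)$ decorrelate from the window. By Schur's lemma,
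\[
\E\big[\bar\psi_\beta(u)\varphi_{\beta'}(v)\big]=\delta_{\beta\beta'}\langle\psi,T\varphi\rangle/d ,
\]
up to an exponentially small error. What remains is Eq.~\eqref{omega} with $c=\rho$, times $\langle\psi,T\varphi\rangle$.

The argument for a local operator is the same, with one leg. This completes the proof of Lemma~\ref{kink}.

\section{Consequences of Positivity}

From now on $T$ is unconstrained. Kernels, signs and absolute values refer to the basis of the first cut. In that basis $T$ is symmetric with non-negative entries.

\subsection{The Vacua Are Non-negative}

We first find a modification that singles out a given vacuum $c$. Let $A$ project the link $U_0$ onto the matrix coefficients of $\bar c$. By Eq.~\eqref{Om}, $\Omega_N$ depends on $U_0$ only through a factor $1+O(\eta)$. Hence $\|(A-\delta_{cc'})\psi_{c'}\|\le C\eta$, uniformly in $c'$.

Let $\Pi_n\to1$ be finite-rank projectors on a window containing the support of $A$, spanned by real bounded functions of compact support. For $n'\gg n$, the operator $\Pi_nA\Pi_{n'}$ is close in norm to $\Pi_nA$. Insert it in $T$ together with the cutoffs, and call the result $O$. Its real and imaginary parts are tame. Cutoffs only decrease the kernel of $T$, so they cannot increase its norm. For large $n$ and large cutoffs we get
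\begin{equation}
|\omega_c(O)|>\tfrac23,\qquad\sup_{c'\ne c}|\omega_{c'}(O)|<\tfrac13 .
\end{equation}
Taking $c=0$ gives the separating modification of Lemma~\ref{pos}(a).

Put $Q=\big(T^sO/\omega_c(O)\big)^nT^s$. Then $|Q|\le LT^t$, for some $L$ and $t$ independent of $N$. By Lemma~\ref{vac}, $\limsup_N\big\|Q-|\psi_c\rangle\langle\psi_c|\big\|$ can be made arbitrarily small, by taking first $n$ and then $s$ large.

Let $v=v_+-v_-$ be a real unit vector in the range of $P$, split into its positive and negative parts. Uniformly in $v$,
\begin{equation}
4\langle v_+,T^tv_-\rangle=\langle|v|,T^t|v|\rangle-\langle v,T^tv\rangle\le o(1).
\end{equation}
Since $|\langle v_+,Qv_-\rangle|\le L\langle v_+,T^tv_-\rangle$, it follows that, again uniformly,
\begin{equation}\label{sign}
|\langle\psi_c,v_+\rangle|\,|\langle\psi_c,v_-\rangle|\to0 .
\end{equation}

The projector $P$ is real. After a change of phase we can write $\psi_c=b_1v_1+ib_2v_2$, with real orthonormal $v_1,v_2$ in its range and $b_1\ge b_2\ge0$. If $b_2>0$, rotate $v_1$ continuously to $-v_1$ in their real span. This produces a unit vector $v$ with $\|v_\pm\|^2=1/2$. For it, $|\langle\psi_c,v_\pm\rangle|\ge b_2|\langle v,v_\pm\rangle|=b_2/2$. Hence $b_2\to0$.

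Applying Eq.~\eqref{sign} to $v_1$ now gives $\|(v_1)_+\|\,\|(v_1)_-\|\to0$. So, up to a phase, $\psi_c$ is within $o(1)$ of a non-negative vector. In particular $\omega_c$ is real on real operators. This proves Lemma~\ref{pos}(a).

\subsection{A Non-negative State with Kinks}

Take two rings, with $N\in2p\mathbb Z$, in the state $\psi_0\otimes\psi_\rho$. Exchange their basis variables on the arc from $0$ to $N/2$, and call the result $\Xi_N$. The exchange only permutes arguments, so $\Xi_N$ is asymptotically non-negative up to a phase. From here on $T$ and $M$ act on the first ring, and the second is a spectator.

The circuit has finite depth. The exchange therefore differs from an exchange of links and ancillas only by two fixed local unitaries, one at each end of the arc. By Eq.~\eqref{Om}, exchanging the links changes $\Omega_N\otimes\Omega_N$ by a factor at each end. These factors are bounded above and below, and are uniform limits of local functions.

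Splitting the trace in $\psi_\rho$ at the two ends now shows that $\Xi_N$ represents a product $\xi\otimes\xi'$, with one factor for each end. Up to a local unitary,
\begin{equation}
\xi=R(U,U')\sum_\alpha\rho_\alpha(u_0)\otimes\bar\rho_\alpha(u'_0)\ \in\ \K\otimes\K',
\end{equation}
where primes on variables refer to the second ring, and $R$ is bounded above and below by positive constants. The vector $\xi'$ has the mirror form.

The vector $\xi$ is cyclic for the local operators of the two chains. Indeed, $\K\otimes\K'$ consists of the functions $\rho(u_0)\otimes\bar\rho(u_0')$ applied to $\mathbb C^d\otimes\mathbb C^d$-valued functions of the links. Multiplication operators generate all scalar functions of the links. The operator $\Gamma_0(g)$ on the first chain applies $\rho(g)\otimes\mathbf 1$ to the maximally entangled vector, up to a positive function. These images span $\mathbb C^d\otimes\mathbb C^d$ because $\rho$ is irreducible. Local operators also generate the ancilla spaces from their reference states. The same argument applies to $\xi'$.

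\subsection{Proof of Lemma \ref{pos}(b) and (c)}

Let $A$ and $A'$ be local operators on the two rings, near $0$ and near $N/2$. Assume that they have Hilbert-Schmidt kernels on their windows, and that $\|A\xi\|=\|A'\xi'\|=1$. Let $|A|$ and $|A'|$ have the absolute values of these kernels. They are again bounded local operators.

Put $\Psi_N=AA'\Xi_N$ and $\tilde\Psi_N=|A||A'|\Xi_N$. Jensen's inequality and $|M|\le\theta T$ give, for every $n$,
\begin{align}
|\langle\Psi_N,M\Psi_N\rangle|^{2n}&\le\langle\Psi_N,(M^\dagger M)^n\Psi_N\rangle+o(1)\nonumber\\
&\le\theta^{2n}\langle\tilde\Psi_N,T^{2n}\tilde\Psi_N\rangle+o(1).
\end{align}
By Eq.~\eqref{ring}, the limit of the last expression is at most $C_{A,A'}\theta^{2n}m^{4n}$. Taking roots and letting $n\to\infty$,
\begin{equation}
\limsup_N|\langle\Psi_N,M\Psi_N\rangle|\le\theta m^2 .
\end{equation}

On the ring $\|M\|\le\theta$. Hilbert-Schmidt kernels are strongly dense among local operators, and $\xi,\xi'$ are cyclic. The bound therefore holds for every sequence that represents a unit product vector. Equation~\eqref{ringM} gives
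\[
|M(\psi,\psi)|\,\langle\psi',T\psi'\rangle\le\theta m^2\|\psi\|^2\|\psi'\|^2
\]
for bounded local $\psi,\psi'$. Choose a unit vector $\psi'$ with $\langle\psi',T\psi'\rangle$ arbitrarily close to $m$. Finally, approximate the $e_{j\alpha}$ uniformly by local functions. This proves (b).

For (c), let $A_1,A_2$ be real local operators on the two chains. Since $\Xi_N$ is asymptotically real up to a phase, $\langle A_1\xi,A_2\xi\rangle$ is real. Thus $J(A\xi)=\bar A\xi$ defines an antiunitary involution, and $JAJ=\bar A$ for every local $A$.

The operator $T$ is positive semidefinite and nonzero, and $\xi'$ is cyclic. So some real $A'$ has $\langle A'\xi',TA'\xi'\rangle>0$. By Eq.~\eqref{ring}, the product of this number with $\langle A_1\xi,TA_2\xi\rangle$ is the limit of $\langle A_1A'\Xi_N,TA_2A'\Xi_N\rangle$, which is real. Hence $JTJ=T$. This completes the proof of Lemma~\ref{pos}.

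\end{document}
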